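\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage{tikz-cd}
\usepackage[colorlinks,linkcolor=black,citecolor=black,urlcolor=black]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[subsection]{Remark}
\newtheorem{const}[subsection]{Construction}

\newcommand{\A}{\mathbb{A}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\Fr}{\mathrm{Fr}}
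\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tors}{Tors}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}
\title[Finiteness of local monodromy for splinters]{Finiteness of local monodromy for splinters in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every $\ell$-adic local system on the regular locus of a splinter of finite type over a field of positive characteristic has finite local monodromy. This holds in every dimension and without a $\Q$-Gorenstein assumption. Consequently, such a local system extends across the singularities on a finite quasi-\'etale cover, and Deligne's companion conjecture holds for splinters over finite fields. The main step is to show that the elements of a given positive degree in the arithmetic local fundamental group form finitely many conjugacy classes. We also prove that the local fundamental group is virtually prosolvable and that its open subgroups have finite abelianization. We do not prove that it is finite.
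\end{abstract}
\maketitle

\section{Introduction}

In response to a question of Koll\'ar \cite{Kol}, Xu \cite{Xu} and Braun \cite{Bra} proved that the local fundamental groups of complex klt singularities are finite.
Greb, Kebekus, and Peternell \cite{GKP} showed that local systems on the regular locus of a klt variety extend across the singularities on a finite cover that is \'etale in codimension one.
The counterparts for strongly $F$-regular singularities in characteristic $p$ are due to Carvajal-Rojas, Schwede, and Tucker \cite{CST} and to Bhatt, Carvajal-Rojas, Graf, Schwede, and Tucker \cite{BCGST}.
See \cite{CLMST} for mixed characteristic.

However, these results are not known for splinters.
A noetherian scheme $X$ is a \emph{splinter} if $\cO_X\to f_*\cO_Y$ splits for every finite surjective morphism $f\colon Y\to X$.
Strongly $F$-regular rings are splinters, and the converse holds in the $\Q$-Gorenstein case by Singh \cite{Sin}.
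The method of \cite{CST} bounds the degree of a cover by the reciprocal of the $F$-signature, so it applies only to strongly $F$-regular rings.
Krah and Vial \cite{KV} showed that proper splinters over separably closed fields of characteristic $p$ are simply connected, but this global result does not control covers branched along the singular locus.

For a normal variety $X$ and a geometric point $\ol{x}$, let $X_{(\ol{x})}$ be the strict localization, and set
\[
\pi(X,\ol{x}):=\pi_1(X_{(\ol{x})}^\reg).
\]
This group surjects onto the fundamental group of every open subscheme of $X_{(\ol{x})}$ whose complement has codimension at least $2$.
Koll\'ar's question for splinters asks whether it is finite.
We answer this question for all of its $\ell$-adic representations, which is what the applications to local systems require.

\begin{thm}
\label{intro.1}
Let $X$ be a variety over a field $k$ of characteristic $p>0$ whose local rings are splinters,
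let $\ol{x}$ be a geometric point of $X$,
and let $\ell$ be a prime.
\begin{enumerate}
\item[\textup{(1)}] \emph{Finiteness of local monodromy.}
Every continuous representation $\pi(X,\ol{x})\to \mathrm{GL}_r(\ol{\Q}_\ell)$ has finite image.
\item[\textup{(2)}] \emph{Finiteness of abelianizations.}
Every open subgroup of $\pi(X,\ol{x})$ has finite abelianization.
\item[\textup{(3)}] \emph{Virtual prosolvability.}
The group $\pi(X,\ol{x})$ has an open prosolvable subgroup.
\item[\textup{(4)}] \emph{Extension of local systems.}
For every lisse $\ol{\Q}_\ell$-sheaf $\cF$ on $X^\reg$,
there exists a quasi-\'etale Galois cover $X'\to X$ such that the pullback of $\cF$ extends to a lisse sheaf on $X'$.
\item[\textup{(5)}] \emph{Finiteness of global monodromy.}
Assume that $k$ is algebraically closed and that the scheme $X$ is a proper splinter.
Then every lisse $\ol{\Q}_\ell$-sheaf on $X^\reg$ has finite monodromy.
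\item[\textup{(6)}] \emph{Existence of companions.}
Assume that $k$ is finite and $\ell\neq p$.
Let $\ell'\neq p$ be a prime, and let $\iota\colon \ol{\Q}_\ell\to \ol{\Q}_{\ell'}$ be a field isomorphism.
For every irreducible lisse $\ol{\Q}_\ell$-sheaf $\cF$ on $X$ with determinant of finite order,
there exists a lisse $\ol{\Q}_{\ell'}$-sheaf $\cF'$ on $X$ such that
\[
\det(1-t\Fr_x,\cF')=\iota\det(1-t\Fr_x,\cF)
\]
for every closed point $x$ of $X$.
\end{enumerate}
\end{thm}

The proof is completed in \S \ref{proof}.
The statements relate to earlier work as follows.
\begin{itemize}
\item For strongly $F$-regular varieties, (1)--(4) follow from \cite{CST} and \cite{BCGST}. To our knowledge, they are new for splinters.
\item (2) concerns torsion in divisor class groups. Related finiteness theorems are due to Lipman \cite{Lip} for rational surface singularities and to Polstra \cite{Pol} for strongly $F$-regular rings.
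\item (3) uses the classification of finite simple groups. The other statements do not.
\item In (5), the case of sheaves that are lisse on all of $X$ is due to Krah and Vial \cite{KV}. For projective globally $F$-regular varieties, the whole group $\pi_1(X^\reg)$ is finite, see \cite{CLMST}, \cite{Via}, and \cite{JLR}.
\item (6) was conjectured by Deligne for all normal varieties \cite[Conjecture 1.2.10]{WeilII}. It was proved by Lafforgue \cite{Laf} for curves and by Drinfeld \cite{Dri} for smooth varieties, and our proof uses the smooth case.
\end{itemize}
Theorem \ref{intro.1} falls short of the finiteness of $\pi(X,\ol{x})$ itself.
We do not exclude an infinite virtually prosolvable group all of whose $\ell$-adic representations have finite image.

Our argument is arithmetic.
We first reduce to the case where $X$ is defined over a finite field $\F_q$ and $\ol{x}$ lies over a rational point $x$.
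The fundamental group $\Pi$ of the regular locus of $\Spec \cO_{X,x}^h$ is then an extension
\begin{equation}
\label{intro.0}
1\to \pi(X,\ol{x})\to \Pi\xrightarrow{\deg} \widehat{\Z}\to 1,
\end{equation}
where $1\in \widehat{\Z}$ is the arithmetic Frobenius of $\F_q$.
The role of the $F$-signature is taken over by the following result.

\begin{thm}[Theorem \ref{frob.3}]
\label{intro.2}
For every integer $m\geq 1$,
the set $\deg^{-1}(m)$ is a finite union of orbits under conjugation by $\pi(X,\ol{x})$.
\end{thm}

Baudin's theorem that $F$-rational singularities are $\Q_p$-rational \cite{Bau} provides rational points on the modifications of all Frobenius twists of all quasi-\'etale covers.
Hence every element of degree $m$ is conjugate into one of finitely many decomposition groups.
On a suitable modification, the corresponding inertia groups are subquotients of $\prod_{\ell\neq p}\Z_\ell(1)^r$ up to finite index, and Frobenius has finite coinvariants on such groups.

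\subsection*{Organization of the paper}
In \S \ref{cover}, we collect the properties of splinters that we need.
In \S \ref{red}, we use Kummer covers along a normal crossing divisor to reduce to closed points over finite fields.
In \S \ref{ab}, we prove the finiteness of abelianizations.
In \S \ref{point}, we lift rational points to curves.
In \S \ref{frob}, we prove Theorem \ref{intro.2}.
In \S \ref{group}, we derive its group-theoretic consequences.
In \S \ref{proof}, we deduce Theorem \ref{intro.1}.

\subsection*{Convention}
All schemes are over $\F_p$, and $\F$ is an algebraic closure of $\F_p$.
A \emph{variety} is an integral separated scheme of finite type over a field.
A \emph{quasi-\'etale cover} is a finite surjective morphism of normal integral schemes that is \'etale in codimension one.
By purity of the branch locus, the quasi-\'etale covers of an excellent normal integral scheme $X$ correspond to the connected finite \'etale covers of its regular locus $X^\reg$.
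For an excellent normal strictly henselian local ring $R$, we set $\pi(R):=\pi_1((\Spec R)^\reg)$.
A profinite group is a \emph{$p'$-group} if its finite quotients have order prime to $p$.
For a finite group $G$, the groupoid of $G$-torsors on $T$ is denoted by $\Tors_G(T)$.

\section{Quasi-\'etale covers of splinters}
\label{cover}

Splinters are normal, and a noetherian ring is a splinter if and only if its local rings are.
The property descends along faithfully flat maps of noetherian rings, since a pure finite ring map splits.
We also use the following results.
\begin{enumerate}
\item[(S1)] An essentially \'etale algebra over a splinter ring is a splinter \cite[Theorem A]{DT1}. By a limit argument, so is the strict henselization of a local splinter.
\item[(S2)] The set of points of a variety at which the local ring is a splinter is open \cite[Theorem 1.0.1]{DT2}.
\item[(S3)] An excellent local splinter is $F$-rational \cite{Smi}.
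\item[(S4)] If a ring $A$ is a splinter and $W\to \Spec A$ is proper and surjective, then $A\to R\Gamma(W,\cO_W)$ splits in the derived category \cite[Theorem 1.4]{Bha}.
\end{enumerate}

The next lemma is a known trace argument, compare \cite{CST}, \cite{KV}, and \cite{QT}.

\begin{lem}
\label{cover.1}
Let $R$ be an excellent strictly henselian local splinter,
and let $R\to S$ be a quasi-\'etale Galois cover with group $G$.
Then $S$ is a splinter, and $\lvert G\rvert$ is prime to $p$.
In particular, $\pi(R)$ is a $p'$-group.
\end{lem}
\begin{proof}
The ring $S$ is local, and $G$ acts trivially on its residue field.
Hence $\Tr(s)\equiv \lvert G\rvert s$ modulo $\fm_S$ for every $s\in S$.
The map $S\to \Hom_R(S,R)$ sending $1$ to $\Tr$ is an isomorphism, since it is a map of reflexive modules that is bijective in codimension one.

Let $S\to T$ be a finite map that is surjective on spectra.
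There exists an $R$-linear map $T\to R$ sending $1$ to $1$.
By adjunction, it has the form $\Tr\circ \psi$ for an $S$-linear map $\psi\colon T\to S$.
Then $\lvert G\rvert \psi(1)\equiv 1$ modulo $\fm_S$, so $\lvert G\rvert$ and $\psi(1)$ are units.
\end{proof}

\begin{rmk}
\label{cover.2}
Let $S$ be a local splinter that is a finite extension of the henselization of a variety over $\F_q$ or $\F$ at a closed point, and let $\kappa$ be its residue field.
By descending $S$ to an \'etale neighborhood, we can write $S$ as the henselization of an affine variety over $\kappa$ at a rational point.
By faithfully flat descent and (S2), we can take this variety to be a splinter.
\end{rmk}

\begin{const}
\label{cover.3}
Let $R$ be the henselization of a normal variety over $\F_q$ or $\F$ at a closed point.
By de Jong's theorem \cite[Theorem 4.1]{dJ96},
there exists a projective alteration $h\colon Y\to \Spec R$ such that $Y$ is regular and integral and the preimage $D$ of the singular locus is a strict normal crossing divisor.
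By flattening \cite[Th\'eor\`eme I.5.2.2]{RG} and normalizing, we obtain a commutative square
\[
\begin{tikzcd}
Y_1\ar[d]\ar[r]&
Y\ar[d,"h"]
\\
W\ar[r]&
\Spec R,
\end{tikzcd}
\]
where $W$ is normal, $W\to \Spec R$ is projective and birational, and $Y_1$ is the normalization of $W$ in the function field of $Y$.
\end{const}

\section{From arbitrary points to closed points}
\label{red}

We will use two standard properties of torsors under a finite group $G$.
\begin{enumerate}
\item[(T1)] They satisfy effective descent along finite surjective morphisms of noetherian schemes, and they are invariant under universal homeomorphisms \cite[Expos\'e IX, 4.7]{SGA1}, \cite[Expos\'e VIII, 1.1]{SGA4}.
\item[(T2)] If $T$ is proper over a noetherian henselian local scheme and $T_0$ is its closed fiber, then $\Tors_G(T)\simeq \Tors_G(T_0)$ \cite[Expos\'e XII, 5.9 bis]{SGA4}.
\end{enumerate}
Both hold for noetherian separated Deligne--Mumford stacks.
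Indeed, (T1) is \'etale local, and (T2) follows by applying (T1) to a finite surjective morphism from a scheme, which exists by \cite[Th\'eor\`eme 16.6]{LMB}.

We need the following variant of Grothendieck's specialization theorem.

\begin{lem}
\label{red.1}
Let $B$ be a normal noetherian strictly local scheme,
and let $\ol{\eta}$ be the spectrum of a separable closure of its function field.
Let $\cE$ be a proper Deligne--Mumford stack over $B$ that is a finite union of closed substacks $\cE_i$.
Assume that the $\cE_i$ and all their intersections are smooth over $B$.
Then
\[
\Tors_G(\cE)\simeq \Tors_G(\cE_{\ol{\eta}})
\]
for every finite $p'$-group $G$.
\end{lem}
\begin{proof}
Applying (T1) to $\amalg_i \cE_i\to \cE$, we may assume that $\cE$ is smooth over $B$.
Let $\ol{B}$ be the normalization of $B$ in $\ol{\eta}$.
It is a limit of finite local $B$-schemes, so (T2) gives $\Tors_G(\cE)\simeq \Tors_G(\cE_{\ol{B}})$.
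For $\epsilon\colon \ol{\eta}\to \ol{B}$, we have $\epsilon_*G=G$, and $R^1\epsilon_*G$ is trivial.
The smooth base change theorem \cite[Expos\'e XVI, 1.2]{SGA4}, applied on \'etale charts of $\cE$, shows that the same holds for $\cE_{\ol{\eta}}\to \cE_{\ol{B}}$.
Hence $\Tors_G(\cE_{\ol{B}})\simeq \Tors_G(\cE_{\ol{\eta}})$.
\end{proof}

The point of the next result is that one closed point works for all $G$.

\begin{prop}
\label{red.2}
Let $X$ be a normal variety over $\F$, and let $\ol{\xi}$ be a geometric point over $\xi\in X$.
Then there exists a closed point $x$ of $X$ such that $\pi(X,\ol{\xi})$ and $\pi(X,x)$ have isomorphic maximal $p'$-quotients.
\end{prop}
\begin{proof}
Step 1. \emph{A relative alteration.}
We may assume that $\xi$ is a singular point, and we may replace $X$ by an \'etale neighborhood of $\ol{\xi}$.
Let $B$ be the closure of $\xi$.
After shrinking $X$, there exists a morphism $X\to \A^n$ whose restriction to $B$ is \'etale.
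Replacing $X$ by the component of $X\times_{\A^n}B$ that contains the diagonal copy of $B$, we obtain a retraction $X\to B$.
Its generic fiber is normal and integral and has a rational point, so it is geometrically irreducible.

Blow up this point, and apply \cite[Theorem 7.3]{dJ96} to the reduced geometric generic fiber.
The resulting alteration is defined over a finite extension of $\kappa(\xi)$.
We absorb the separable part of this extension by an \'etale base change on $B$, and we spread out.
After shrinking $B$, we obtain a projective alteration $h\colon Y\to X$ and a finite group $\Gamma$ of $X$-automorphisms of $Y$ with the following properties:
\begin{enumerate}
\item[(i)] The extension $\F(Y)^\Gamma/\F(X)$ is purely inseparable.
\item[(ii)] The morphism $Y\to B$ factors as a smooth morphism $Y\to B'$ followed by a finite universal homeomorphism $B'\to B$ of smooth varieties.
\item[(iii)] The reduced preimage $D$ of $X-X^\reg$ is a strict normal crossing divisor relative to $B'$, and the reduced preimage $E$ of $B$ is a union of components of $D$.
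\end{enumerate}
By (i), there exists a dense open $X^\circ\subset X^\reg$ over which $h$ is a $\Gamma$-torsor followed by a finite universal homeomorphism.
Let $Z$ be the normalization of the reduced scheme $X-X^\circ$.
Choose a closed point $x\in B$ outside the images of those irreducible components of $Z\times_X B$ that do not dominate $B$.
Choose a specialization morphism $s\colon X_{(\ol{\xi})}\to X_{(x)}$.
It suffices to show that
\begin{equation}
\label{red.2.1}
s^*\colon \Tors_G(X_{(x)}^\reg)\to \Tors_G(X_{(\ol{\xi})}^\reg)
\end{equation}
is an equivalence for every finite $p'$-group $G$.
For $t\in \{x,\ol{\xi}\}$ and a scheme or stack $T$ over $X$, we write $T(t):=T\times_X X_{(t)}$.

Step 2. \emph{Restriction to the boundary.}
Let $\cY\to Y$ be the root stack obtained by extracting a $\lvert G\rvert$-th root of each component of $D$, and let $\cE\subset \cY$ be the reduced preimage of $E$.
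By Abhyankar's lemma \cite[Expos\'e XIII, 5.2]{SGA1} and (T2), we have
\[
\Tors_G((Y-D)(t))\simeq \Tors_G(\cY(t))\simeq \Tors_G(\cE(t)).
\]
By (ii) and (iii), the stack $\cE(x)$ over $B'(x)$ satisfies the assumptions of Lemma \ref{red.1}, and its geometric generic fiber is $\cE(\ol{\xi})$.
Hence pullback along $s$ induces an equivalence
\begin{equation}
\label{red.2.2}
\Tors_G((Y-D)(x))\simeq \Tors_G((Y-D)(\ol{\xi})).
\end{equation}

Step 3. \emph{Descent.}
Consider the functors
\[
\Tors_G(X^\reg(t))\to \Tors_G((Y-D)(t))^\Gamma\to \Tors_G(X^\circ(t)),
\]
where the middle term is the groupoid of $\Gamma$-equivariant torsors, and the second functor is restriction followed by descent.
Restriction to a dense open subscheme of a normal scheme is fully faithful.
Hence the second functor and the composite are fully faithful, and so is the first.
By \eqref{red.2.2}, the functor \eqref{red.2.1} is fully faithful.
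Moreover, for every $G$-torsor $P$ on $X^\reg(\ol{\xi})$, there exists a $G$-torsor $P'$ on $X^\circ(x)$ such that $s^*P'$ is the restriction of $P$.

By purity, it remains to show that $P'$ is unramified at every codimension one point $\zeta$ of $X_{(x)}$ outside $X^\circ(x)$.
Since $s$ is a limit of \'etale morphisms, it suffices to show that $\zeta$ is in the image of $s$.
The scheme $B(x)$ is irreducible, so its generic point $\beta$ is the only point of $X_{(x)}$ over $\xi$.
The image of $s$ consists of the generizations of $\beta$.

Now $Z(x)$ is the disjoint union of the irreducible schemes $Z_{(z)}$ for the points $z$ over $x$, and the closure of $\zeta$ is the image of one of them.
By the choice of $x$, every $Z_{(z)}$ has a point over $\xi$.
Hence $\beta$ lies in the closure of $\zeta$.
\end{proof}

\begin{cor}
\label{red.3}
Let $R$ be the strict henselization of a local splinter that is a local ring of a variety over a field $k$.
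Then $\pi(R)\simeq \pi(X,\ol{x})$ for an affine variety $X$ over a finite field $\F_q$ that is a splinter and a point $x\in X(\F_q)$.
\end{cor}
\begin{proof}
Write $R=\cO_{Z,z}^{sh}$ for a variety $Z$ over $k$.
There exist a finitely generated subfield $k_0\subset k$, a variety $Z_0$ over $k_0$, and an open immersion $j\colon V\to Z_0$ whose base change to $k$ is $Z^\reg\to Z$.
Let $A_0$ be the local ring of $Z_0$ at the image of $z$, and let $R_0\to R$ be its strict henselization.
By faithful flatness, $A_0$ is a splinter, $V$ is regular, and $V$ contains the codimension one points of $\Spec A_0$.
Hence $\pi(R_0)=\pi_1(V\times_{Z_0}\Spec R_0)$.

The perfection of $k$ is a filtered colimit of smooth algebras over the perfection of $k_0$.
By (T1) and \cite[Expos\'e XVI, 1.2]{SGA4}, base change along $Z\to Z_0$ commutes with $j_*$ for sheaves of sets and with $R^1j_*$ for finite $p'$-groups, also over \'etale neighborhoods.
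Taking stalks, we see that $\pi(R)\to \pi(R_0)$ induces an isomorphism of maximal $p'$-quotients.
It is an isomorphism by (S1) and Lemma \ref{cover.1}.

The ring $A_0$ is a local ring of an affine variety over $\F_p$, which we can take to be a splinter by (S2).
Apply Proposition \ref{red.2} to a component of its base change to $\F$, and use Lemma \ref{cover.1} again.
The resulting pointed variety descends to a finite field.
\end{proof}

\section{Finiteness of abelianizations}
\label{ab}

We bound torsion in class groups through the Picard scheme of an exceptional fiber, as in the work of Lipman \cite{Lip} and Boutot \cite{Bou}.
For results related to the first lemma, see \cite{IY}.

\begin{lem}
\label{ab.1}
Let $A$ be an excellent domain that is a splinter,
and let $W\to \Spec A$ be a projective birational morphism with $W$ normal and integral.
Then $H^1(W,\cO_W)=0$.
\end{lem}
\begin{proof}
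Assume otherwise.
Localizing at a generic point of the support, we may assume that $(A,\fm)$ is local of dimension at least $2$ and $H^1(W,\cO_W)$ has finite length.
This group injects into the corresponding group for the normalized blow-up of $\fm\cO_W$, which also has finite length.
Hence we may assume $\fm\cO_W=\cO_W(-E)$ for an effective Cartier divisor $E=\sum_i e_iE_i$.
By (S4), we have $R\Gamma(W,\cO_W)\simeq A\oplus C$ with $C$ in degrees $\geq 1$.
Taking local cohomology, we see that $H^1(W,\cO_W)$ is a direct summand of
\[
H^1_E(W,\cO_W)=H^0(W,\cO_W(*E)/\cO_W).
\]

Take a nonzero element of this group.
It is represented locally by functions $s_\alpha$ with poles along $E$ whose differences are regular.
Let $n_i\geq 0$ be its pole order along $E_i$, and write $\max_i n_i/e_i=a/b$ with positive integers $a$ and $b$.
Choose $i_0$ attaining the maximum, and choose $g\in \fm^a$ of order $ae_{i_0}$ along $E_{i_0}$.
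The functions $gs_\alpha^b$ are regular by normality.
Their differences have order at least $ae_i-(b-1)n_i>0$ along $E_i$, so they glue to a function on $E_{\mathrm{red}}$.
This function is nonzero on $E_{i_0}$.
Since $E_{\mathrm{red}}$ is proper and connected, it is invertible.

If $u$ is a local equation of $E$, then $gs_\alpha^b$ is the product of the regular functions $g/u^a$ and $u^as_\alpha^b$.
Hence $g$ generates $\fm^a\cO_W$ along $E$, and therefore everywhere.
Taking global sections gives $\fm^a\subset gA$, which contradicts $\dim A\geq 2$.
\end{proof}

In the rest of this section, $(R,\fm)$ is the henselization of a variety $X$ over $\F$ at a closed point $x$, and we assume that $R$ is a splinter.

\begin{lem}
\label{ab.2}
Let $W\to \Spec R$ be a projective birational morphism with $W$ normal and integral.
Then the prime-to-$p$ torsion subgroup of $\Pic(W)$ is finite.
\end{lem}
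\begin{proof}
Set $E_n:=W\otimes_R R/\fm^{n+1}$ and $E:=E_0$.
For $N$ prime to $p$, the Kummer sequence and (T2) give $\Pic(W)[N]\simeq \Pic(E)[N]$.
Assume that the claim fails.
The component group of the Picard scheme $\Pic_E$ is finitely generated \cite[Expos\'e XIII, 5.1]{SGA6}, so $\Pic_E^0$ has infinitely many torsion points of order prime to $p$.
For large $n$, the subgroup $A:=p^n(\Pic^0_E)_{\mathrm{red}}$ is therefore $p$-divisible and of positive dimension.

Let $k'$ be an algebraically closed field strictly containing $\F$.
Choose $L_0\in A(k')-A(\F)$, and choose $L_j\in A(k')$ with $L_{j+1}^{\otimes p}\simeq L_j$.
If $p^j>n$, then the $j$-th power of the absolute Frobenius of $E_{n,k'}$ factors through $E_{k'}$.
The pullback of $L_j$ along this factorization is a line bundle on $E_{n,k'}$ that extends $L_0$ and does not depend on $j$.
Hence $L_0$ lifts to $\lim_n\Pic(E_{n,k'})$.
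By Artin approximation \cite[Theorem 3.5]{Art}, it lifts to a line bundle on the base change of $W$ to $\cO^h_{X_{k'},x}$.

Replacing $X$ by an \'etale neighborhood, we may assume that $W$ descends to $W_X\to X$.
By spreading out, we obtain a smooth variety $T$ over $\F$, an \'etale neighborhood $V\to X\times T$ of $\{x\}\times T$, and a line bundle $\cL$ on $W_X\times_X V$ whose restriction to $E\times T$ defines a nonconstant morphism $T\to \Pic_E$.

Let $T_n$ be the infinitesimal neighborhoods of a closed point of $T$.
The henselian local schemes $\Spec R\times T_n$ map compatibly to $V$, so $\cL$ induces line bundles on $W\times T_n$.
By Lemma \ref{ab.1}, the maps $\Pic(W\times T_{n+1})\to \Pic(W\times T_n)$ are injective.
Hence these line bundles are pulled back from $W$.
It follows that $T\to \Pic_E$ is constant on every $T_n$, so it is constant.
This is a contradiction.
\end{proof}

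\begin{prop}
\label{ab.3}
Every open subgroup of $\pi(R)$ has finite abelianization.
\end{prop}
\begin{proof}
It suffices to treat open normal subgroups.
By Lemma \ref{cover.1} and Remark \ref{cover.2}, it suffices to treat $\pi(R)$ itself.
Since $\pi(R)$ is a $p'$-group, Kummer theory reduces the claim to the finiteness of the prime-to-$p$ torsion subgroup $\Cl(R)'$ of $\Cl(R)$.

We use Construction \ref{cover.3}.
Let $d$ be the degree of $h$.
Choose a regular open $V\subset \Spec R$ with complement of codimension at least $2$ over which $h$ is finite and $W\to \Spec R$ is an isomorphism.
Then $\Pic(V)=\Cl(R)$ and $\Pic(h^{-1}V)=\Pic(Y)/\Lambda$, where $\Lambda$ is generated by the prime divisors outside $h^{-1}V$.

Let $\nu\colon \Pic(Y)\to N^1$ be the quotient by the classes that are numerically trivial on the closed fiber.
The group $N^1$ is free of finite rank.
The divisors generating $\Lambda$ are exceptional for the birational part of the Stein factorization of $h$, so $\nu$ is injective on $\Lambda$ by the negativity lemma \cite[Lemma 3.39]{KM}, \cite[\S 2]{BMP}.
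Let $e$ be the index of $\nu(\Lambda)$ in its saturation.

Let $c\in \Cl(R)'$ have order $N$, and lift $h^*c$ to $c'\in \Pic(Y)$.
Then $Nc'\in \Lambda$, so $\nu(ec')=\nu(\lambda)$ for some $\lambda\in \Lambda$.
The class $N(ec'-\lambda)$ lies in $\Lambda\cap \ker\nu=0$.
Pull back $ec'-\lambda$ to $Y_1$, and take its norm to the normal scheme $W$.
We obtain an element of $\Pic(W)[N]$ whose restriction to $V$ is $dec$.
Hence $de\Cl(R)'$ is finite by Lemma \ref{ab.2}.
The kernel of multiplication by $de$ on $\Cl(R)'$ is $H^1(V,\mu_n)$, where $n$ is the prime-to-$p$ part of $de$.
This group is finite by \cite[Th.\ finitude, 1.1]{SGA45}.
\end{proof}

\section{Lifting rational points}
\label{point}

Let $X$ be an affine variety over a perfect field.
By de Jong's theorem \cite[Corollary 5.15]{dJ97}, there exist a smooth quasi-projective variety $Y$, a finite group $\Gamma$ acting on it, and a projective surjective morphism $Y/\Gamma\to X$ that induces a purely inseparable extension of function fields.
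Such a morphism is a \emph{quasi-resolution} in the sense of Chatzistamatiou and R\"ulling \cite[\S 4.3]{CR}.

\begin{thm}[Baudin {\cite[Theorem C]{Bau}}]
\label{point.1}
A variety $X$ with $F$-rational singularities over a perfect field has $\Q_p$-rational singularities.
Thus $\Q_p\simeq Rf_*\Q_p$ for every quasi-resolution $f$ of $X$.
\end{thm}

Deducing the existence of rational points from such a vanishing theorem is a method of Esnault \cite{Esn}, applied to singularities by Blickle and Esnault \cite{BE}.

\begin{prop}
\label{point.2}
Let $X$ be a variety with $F$-rational singularities over $\F_q$,
let $x\in X(\F_q)$, and let $V\subset X$ be a dense open.
Then there exist a smooth connected curve $C$ over $\F_q$, a point $c\in C(\F_q)$, and a morphism $C\to X$ that sends $c$ to $x$ and the generic point into $V$.
\end{prop}
\begin{proof}
We may assume that $X$ is affine.
Choose a quasi-resolution $Y/\Gamma\to X$ as above, and let $T$ be its fiber over $x$.
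Since $T$ is proper, the trace formula modulo $p$ \cite[Fonctions $L$ mod $\ell^n$, 4.1]{SGA45} gives
\[
\lvert T(\F_q)\rvert\equiv \Tr(\Fr,R\Gamma(T_\F,\F_p)) \pmod p,
\]
where $\Fr$ is the geometric Frobenius.
The right-hand side is the reduction of the trace on the perfect complex $R\Gamma(T_\F,\Z_p)$.
This trace can be computed after inverting $p$, so it equals $1$ by Theorem \ref{point.1} and proper base change.
Hence $T(\F_q)$ is nonempty.

Let $y\in Y(\F)$ lie over a point of $T(\F_q)$.
Frobenius sends $y$ to $\sigma y$ for some $\sigma\in \Gamma$.
Hence $y$ is a rational point of the twist $Y^\sigma$ of $Y$ by $\sigma$.
The scheme $Y^\sigma$ is smooth over $\F_q$, and each of its components dominates $X$.
Choose an \'etale morphism from a neighborhood of $y$ in $Y^\sigma$ to $\A^d$ that sends $y$ to $0$.
The image of the points not lying over $V$ is contained in a hypersurface.
For $0<n_1\ll \cdots \ll n_d$, the morphism $\A^1\to \A^d$ given by $t\mapsto (t^{n_1},\ldots,t^{n_d})$ does not factor through this hypersurface.
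Take for $C$ the component of the fiber product that contains $(y,0)$.
\end{proof}

\section{Conjugacy classes of Frobenius elements}
\label{frob}

Let $R_1$ be the henselization of a variety over $\F_q$ at a rational point, and assume that $R_1$ is a splinter.
Its strict henselization is $R:=R_1\otimes_{\F_q}\F$.
We set $\pi:=\pi(R)$ and $\Pi:=\pi_1((\Spec R_1)^\reg)$, and we write $\Pi_m$ for the set of elements of degree $m$ in \eqref{intro.0}.

Let $\wt{R}$ be the union of the quasi-\'etale covers of $R_1$ in a separable closure of its fraction field.
Apply Construction \ref{cover.3} to $R_1$, and let $\wt{W}$ be the normalization of $W$ in the fraction field of $\wt{R}$.
The group $\Pi$ acts on $\wt{W}$, and $\wt{W}/\pi=W\otimes_{\F_q}\F$.
Let $\Sigma_m$ be the set of closed points of $W\otimes_{\F_q}\F$ fixed by the $m$-th power of Frobenius.
It is the set of $\F_{q^m}$-points of the closed fiber of $W$, so it is finite for $m\geq 1$.

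\begin{lem}
\label{frob.1}
Let $m\geq 1$ be an integer.
Then every $\gamma\in \Pi_m$ fixes a closed point of $\wt{W}$.
\end{lem}
\begin{proof}
Let $N$ be an open subgroup of $\pi$ that is normal in $\Pi$, and let $H$ be the closed subgroup generated by $N$ and $\gamma$.
The degree map sends the closed subgroup generated by $\gamma$ isomorphically onto $m\widehat{\Z}$.
Hence $H$ is open in $\Pi$, $H\cap \pi=N$, and $H/N\simeq m\widehat{\Z}$.

The ring $S:=\wt{R}^H$ is finite over $R_1$, its residue field is $\F_{q^m}$, and its strict henselization is $\wt{R}^N$.
By Lemma \ref{cover.1} and faithfully flat descent, $S$ is a splinter.
The morphism $\wt{W}/H\to \Spec S$ is projective and birational.
By Remark \ref{cover.2}, (S3), and Proposition \ref{point.2}, there exists a local $\F_{q^m}$-homomorphism $S\to \F_{q^m}[[t]]$ that sends the generic point into the locus over which this morphism is an isomorphism.
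The valuative criterion of properness yields an $\F_{q^m}$-point in the closed fiber of $\wt{W}/H$.
Since
\[
\wt{W}/N=(\wt{W}/H)\otimes_{\F_{q^m}}\F,
\]
we obtain a closed point of $\wt{W}/N$ fixed by $\gamma$.

The closed points of $\wt{W}/N$ fixed by $\gamma$ lie over $\Sigma_m$, so they form a finite nonempty set.
The limit of these sets over $N$ is nonempty.
\end{proof}

\begin{lem}
\label{frob.2}
Let $\Delta\subset \Pi$ be the stabilizer of a closed point of $\wt{W}$, and set $I:=\Delta\cap \pi$.
For every integer $m\geq 1$, the set $\Delta\cap \Pi_m$ is a finite union of orbits under conjugation by $I$.
\end{lem}
\begin{proof}
Let $w\in W$ be the image of the given point.
Choose $y_1\in Y_1$ over $w$, and let $y\in Y$ be its image.
The decomposition group $\Delta$ is the image of the absolute Galois group of the fraction field of $\cO^h_{W,w}$.
Since $\cO_{Y_1,y_1}^h$ is finite over $\cO_{W,w}^h$, the absolute Galois group of its fraction field has open image in $\Delta$.
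This map factors through
\[
\pi_1(\Spec \cO^h_{Y,y}-D)\to \Pi.
\]
By Abhyankar's lemma \cite[Expos\'e XIII, 5.3]{SGA1}, the maximal $p'$-quotient of the degree $0$ part of the source is $\prod_{\ell\neq p}\Z_\ell(1)^r$, where $r$ is the number of components of $D$ through $y$.
Recall that $\pi$ is a $p'$-group.
Hence $\Delta$ has an open normal subgroup $\Delta'$ such that $A:=\Delta'\cap \pi$ is abelian and topologically finitely generated, and such that every element of $\Delta'\cap \Pi_n$ with $n\geq 1$ acts on $A$ as multiplication by $q^n$.

Let $e$ be the index of $\Delta'$ in $\Delta$.
The set $\Delta\cap \Pi_m$ is a finite union of cosets $A\gamma$.
The $A$-orbits in $A\gamma$ are indexed by $A/(\gamma-1)A$.
Since $\gamma^e\in \Delta'$, this group is a quotient of
\[
A/(\gamma^e-1)A=A/(q^{me}-1)A,
\]
which is finite.
\end{proof}

\begin{thm}
\label{frob.3}
For every integer $m\geq 1$, the set $\Pi_m$ is a finite union of orbits under conjugation by $\pi$.
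\end{thm}
\begin{proof}
For each $w\in \Sigma_m$, choose a point of $\wt{W}$ over $w$, and let $\Delta_w$ be its stabilizer.
By Lemma \ref{frob.1}, every $\gamma\in \Pi_m$ fixes a point over some $w\in \Sigma_m$.
Since $\pi$ acts transitively on the points over $w$, the element $\gamma$ is $\pi$-conjugate to an element of $\Delta_w\cap \Pi_m$.
Now apply Lemma \ref{frob.2} to the finitely many groups $\Delta_w$.
\end{proof}

\section{Profinite groups with finitely many Frobenius classes}
\label{group}

In this section, we fix an extension of profinite groups
\[
1\to \pi\to \Pi\xrightarrow{\deg}\widehat{\Z}\to 1
\]
such that $\Pi_m:=\deg^{-1}(m)$ is a finite union of $\pi$-conjugacy classes for every integer $m\geq 1$.
In the language of twisted conjugacy, the elements of $\Pi_m$ induce automorphisms of $\pi$ with finite Reidemeister number.
The relations of this number with fixed points and with invariant characters used below are standard in that subject, see \cite{FH} and \cite{Tro}.

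\begin{lem}
\label{group.1}
Let $H$ be an open subgroup of $\pi$ that is normal in $\Pi$, and let $\gamma\in \Pi_m$ with $m\geq 1$.
Then there exists a constant $c$ such that $\gamma$ has at most $c$ fixed points on $H/N$ for every $\gamma$-stable open normal subgroup $N$ of $H$.
\end{lem}
\begin{proof}
The $H$-conjugacy classes in $\Pi_m$ are closed and finite in number, so they are open.
Hence the set $\{h\gamma h^{-1}\gamma^{-1}: h\in H\}$ contains an open subgroup $H_0$ of $H$.
Its image in $H/N$ has $\lvert H/N\rvert/\lvert (H/N)^\gamma\rvert$ elements, and it contains the image of $H_0$.
Thus we can take $c:=[H:H_0]$.
\end{proof}

For a topologically finitely generated pro-$\ell$ group $P$, we use the lower $\ell$-central series given by $P_1:=P$ and $P_{i+1}:=\ol{P_i^\ell[P_i,P]}$.
Its terms are open characteristic subgroups with trivial intersection, and a surjection $P\to Q$ maps $P_i$ onto $Q_i$.
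An automorphism that is trivial on $P/P_2$ is trivial on every $P_i/P_{i+1}$, since this group is generated by the powers $a^\ell$ and the commutators $[a,b]$ with $a\in P_{i-1}$ and $b\in P$.

\begin{prop}
\label{group.2}
Assume that every open subgroup of $\pi$ has finite abelianization.
Then every continuous representation $\rho\colon \pi\to \mathrm{GL}_r(\ol{\Q}_\ell)$ has finite image.
\end{prop}
\begin{proof}
Step 1. \emph{A simple quotient.}
The image of $\rho$ is defined over a finite extension of $\Q_\ell$, so it is a compact $\ell$-adic Lie group.
Assume that it is infinite.
Its Lie algebra is perfect, since no open subgroup of $\pi$ surjects onto $\Z_\ell$.
Hence this Lie algebra has a nonabelian simple quotient $\fs$.
For a sufficiently small open subgroup $H$ of $\pi$ that is normal in $\Pi$, the adjoint action induces a surjection $\tau\colon H\to Q$ onto a pro-$\ell$ subgroup of $\Aut(\fs)$ with Lie algebra $\fs$.

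Let $P$ be the maximal pro-$\ell$ quotient of $H$.
It is topologically finitely generated because its abelianization is finite.
Choose $\gamma\in \Pi_m$ with $m\geq 1$ that acts trivially on $P/P_2$.
Then $\gamma$ acts trivially on every $P_i/P_{i+1}$, so Lemma \ref{group.1} gives a constant $c$ with
\begin{equation}
\label{group.2.1}
[P:P_{i+1}]\leq c^i
\end{equation}
for all $i$.

Step 2. \emph{A Frobenius-stable quotient.}
Set $\tau_j(g):=\tau(\gamma^jg\gamma^{-j})$, and let $\fg_n$ be the Lie algebra of the image of
\[
\tau^{(n)}:=(\tau_0,\ldots,\tau_n)\colon P\to Q^{n+1}.
\]
It is a subalgebra of $\fs^{n+1}$ that surjects onto each factor.
Since $\fs$ is simple, $\fg_n$ projects isomorphically onto a product of $d_n$ of the factors for some $d_n\geq 1$.
Hence $P$ surjects onto an open subgroup $T$ of $Q^{d_n}$.
We have $T_{i+1}\subset (Q_{i+1})^{d_n}$, and $[Q:Q_{i+1}]\geq \ell^i$ because $Q$ is infinite.
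Together with \eqref{group.2.1}, this gives
\[
c^i\geq [T:T_{i+1}]\geq \ell^{id_n}/[Q^{d_n}:T].
\]
Letting $i$ tend to infinity, we get $\ell^{d_n}\leq c$.

The sequence $d_n$ is nondecreasing, so $d_n=d_{n+1}$ for some $n$.
Then the two surjections $\fg_{n+1}\to \fg_n$ that omit the last factor and the first factor are isomorphisms.
It follows that the three homomorphisms sending $g\in P$ to
\[
\Ad \tau^{(n)}(g),\quad \Ad\tau^{(n+1)}(g),\quad \Ad\tau^{(n)}(\gamma g\gamma^{-1})
\]
have the same kernel $K$.
In particular, $K$ is $\gamma$-stable.
The quotient $L:=P/K$ is an $\ell$-adic Lie group with nonzero semisimple Lie algebra $\fg_n$.

Step 3. \emph{Fixed points.}
The element $\gamma$ acts on $L$ by a continuous automorphism, which is automatically analytic.
By a theorem of Jacobson \cite{Jac}, a finite dimensional Lie algebra is nilpotent if it has an automorphism none of whose eigenvalues is a root of unity.
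Hence some power $\gamma^e$ with $e\geq 1$ fixes a nonzero vector of $\fg_n$.
By exponentiation, $\gamma^e$ fixes an infinite subgroup of $L$ pointwise.
The images of this subgroup in the groups $L/L_i$ have unbounded order, which contradicts Lemma \ref{group.1} for $\gamma^e$.
\end{proof}

\begin{prop}
\label{group.3}
The group $\pi$ has an open prosolvable subgroup.
\end{prop}
\begin{proof}
Fix $\gamma\in \Pi_1$, and let $r$ be the number of $\pi$-conjugacy classes in $\Pi_1$.
Let $G$ be the quotient of $\pi$ by a $\gamma$-stable open normal subgroup.
By Burnside's lemma, the number of $G$-conjugacy classes in the coset $G\gamma$ equals the number of $\gamma$-stable conjugacy classes of $G$.
By Brauer's permutation lemma, it also equals the number of $\gamma$-invariant irreducible complex characters of $G$.
Hence $\pi$ has at most $r$ continuous $\gamma$-invariant irreducible complex characters.
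The intersection $\pi'$ of their kernels is open, normal, and $\gamma$-stable.

Assume that $\pi'$ is not prosolvable.
By choosing a nonabelian chief factor, we find a quotient $G$ as above such that the image of $\pi'$ contains a nonabelian minimal normal subgroup $M$ of the finite group $G\rtimes\langle \ol{\gamma}\rangle$, where $\ol{\gamma}\in \Aut(G)$ is induced by $\gamma$.
By \cite[Theorems 2--4, Lemma 5]{BCLP}, every nonabelian minimal normal subgroup of a finite group has a nontrivial irreducible character that extends to the whole group.
Restrict such an extension to $G$.
We obtain a $\gamma$-invariant irreducible character whose kernel does not contain $M$.
This contradicts the definition of $\pi'$.
\end{proof}

\section{Proof of Theorem \ref{intro.1}}
\label{proof}

(1)--(3) By Corollary \ref{red.3}, we may assume that $k$ is finite and $\ol{x}$ lies over a rational point.
Then (2) is Proposition \ref{ab.3}.
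By Theorem \ref{frob.3}, the extension \eqref{intro.0} satisfies the assumption of \S \ref{group}.
Hence Propositions \ref{group.2} and \ref{group.3} give (1) and (3).

(4) Let $\rho$ be the monodromy representation of $\cF$.
Its image is a compact $\ell$-adic Lie group, so there exists an open normal subgroup $H$ of $\pi_1(X^\reg)$ such that $\rho(H)$ is torsion free.
Let $X'\to X$ be the corresponding quasi-\'etale cover.
For a geometric point $\ol{x}'$ of $X'$ over $\ol{x}$, the group $\pi_1(X'_{(\ol{x}')}\times_X X^\reg)$ is an open subgroup of $\pi(X,\ol{x})$ that maps into $H$.
Its image under $\rho$ is finite by (1) and torsion free, so it is trivial.
Hence every quasi-\'etale cover of $X'$ defined by a finite quotient of $\rho(H)$ splits over all strict localizations and is therefore \'etale.
Thus $\rho\vert_H$ factors through $\pi_1(X')$.

(5) Let $X'\to X$ be as in (4).
The proof of Lemma \ref{cover.1} shows that $X'$ is a splinter: in the global situation, $\psi(1)$ is a nonzero element of $H^0(X',\cO_{X'})=k$.
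Hence $\pi_1(X')$ is trivial by \cite[Theorem 8.3]{KV}, and the pullback of $\cF$ is constant.

(6) By Drinfeld's theorem \cite[Theorem 1.1]{Dri}, whose assumptions hold by \cite{Laf} and \cite{Del12}, there exists a lisse $\ol{\Q}_{\ell'}$-sheaf $\cF'$ on $X^\reg$ that satisfies the required equality at the closed points of $X^\reg$.
Let $\rho$ and $\rho'$ be the representations of $\pi_1(X^\reg)$ attached to $\cF$ and $\cF'$.
Fix a closed point $x$.
It suffices to show that $\rho'$ is trivial on $\pi(X,\ol{x})$ and that the required equality holds at $x$.
After extending scalars and passing to a component, we may assume $k=\F_q$ and $x\in X(\F_q)$.
We claim that
\begin{equation}
\label{proof.1}
\det(1-t\rho'(\gamma))=\iota\det(1-t\rho(\gamma))
\end{equation}
for every $\gamma\in \Pi_m$ with $m\geq 1$, where $\Pi$ is as in \eqref{intro.0}.

Choose an open normal subgroup $H$ of $\pi_1(X^\reg)$ such that $\rho'(H)$ is torsion free, and let $H^0$ be its degree $0$ part.
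The closed subgroup generated by $H^0$ and the image of $\gamma$ is open, and its degree $0$ part is $H^0$.
Let $X_\gamma\to X$ be the corresponding quasi-\'etale cover.
The local rings of $X_\gamma$ are splinters by Lemma \ref{cover.1}, and the pullback of $\cF'$ extends to a lisse sheaf on $X_\gamma$ as in (4).
Moreover, $X_\gamma$ is a variety over $\F_{q^m}$ with a rational point over $x$ whose arithmetic Frobenius acts on the two sheaves by $\rho(\gamma)$ and $\rho'(\gamma)$.

By (S3) and Proposition \ref{point.2}, this point lifts to a rational point of a smooth curve $C\to X_\gamma$ whose generic point lies over $X^\reg$.
On a smooth curve over a finite field, two lisse sheaves whose Frobenius polynomials correspond under $\iota$ at almost all closed points have this property at all closed points \cite[Th\'eor\`eme 9.8]{Del73}.
Applying this to $C$ proves \eqref{proof.1}.

Now let $g\in \pi(X,\ol{x})$ and $\gamma\in \Pi_1$.
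Since $\cF$ is lisse on $X$, we have $\rho(g)=1$.
Hence \eqref{proof.1} gives
\[
\Tr(\rho'(g)\rho'(\gamma)^m)=\Tr(\rho'(\gamma)^m)
\]
for all $m\geq 1$.
The matrix $\rho'(\gamma)$ is invertible, so this also holds for $m=0$ by the Cayley--Hamilton theorem.
Thus the trace of $\rho'(g)$ is the rank of $\cF'$.
Since $\rho'(g)$ has finite order by (1), it is the identity.
Finally, \eqref{proof.1} for $m=1$ gives the required equality at $x$.
\hfill \qedsymbol

\end{document}
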